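\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\lex{{\mathrm{ex}_{<}'}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cC{{\mathcal C}}
\newcommand\cM{{\mathcal M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Edge-ordered trees with intermediate Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every edge-ordered tree of order chromatic number two has Tur\'an number at most $n2^{O(\sqrt{\log n})}$, and some trees reach this bound. All smaller Tur\'an numbers determined so far are $n(\log n)^{O(1)}$. We show that infinitely many growth rates occur between the two. For every integer $k\ge3$ we give an edge-ordered tree on $2k+14$ vertices whose Tur\'an number is $n2^{(\log n)^{1/k+o(1)}}$.

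The same growth rates occur for finite families of acyclic forbidden submatrices. The lower bound iterates a construction of Pettie and Tardos. The upper bound shows that a graph avoiding our tree must itself have $k$ nested layers of a similar kind.
\end{abstract}
\maketitle

\section{Introduction}

In classical extremal graph theory all forests behave alike: forbidding any one of them leaves only linearly many edges. This is no longer so when the edges carry an order, and a central problem is then to find out which growth rates can occur. In this paper we exhibit an infinite sequence of new ones.

An \emph{edge-ordered graph} is a finite simple graph together with a linear order of its edges. It \emph{contains} the edge-ordered graph $H$ if it has a subgraph that is isomorphic to $H$ by an order-preserving map, and it \emph{avoids} $H$ otherwise.

\begin{defn}
The \emph{Tur\'an number} $\lex(n,H)$ is the largest size of an $n$-vertex edge-ordered graph avoiding $H$.
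\end{defn}

\textbf{Notation.} As in \cite{GMNPTV}, a vertex is \emph{close} if its edges are consecutive in the edge-order. Logarithms are binary. Implied constants may depend on the forbidden graph.

\subsection{History}
The general study of $\lex(n,H)$ began with the work of Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV}. They showed that this function is subquadratic exactly if the \emph{order chromatic number} of $H$ is two. For a forest, this means that all vertices in one class of some proper $2$-coloring are close. They found short paths with Tur\'an numbers $\Theta(n)$ and $\Theta(n\log n)$, and conjectured the bound $n^{1+o(1)}$ for all trees of order chromatic number two.

Kucheriya and Tardos \cite{KT} proved the conjecture in the form $\lex(n,H)\le n2^{O(\sqrt{\log n})}$. They also characterized the connected edge-ordered graphs with linear Tur\'an number \cite{KT2}. They expected that $n(\log n)^{O(1)}$ is always an upper bound for these trees, but Janzer, Janzer, Methuku and Tardos \cite{JJMT} found trees with Tur\'an number $n2^{\Theta(\sqrt{\log n})}$.

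The older theory of forbidden $0$--$1$ submatrices, whose classification problem goes back to F\"uredi and Hajnal \cite{FH}, has developed in parallel. Pach and Tardos \cite{PaT} conjectured the bound $n(\log n)^{O(1)}$ for acyclic patterns. Pettie and Tardos \cite{PT} disproved this with a lower bound of $n2^{\Omega(\sqrt{\log n})}$, which for one of their patterns matches an upper bound of Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW}. The trees of \cite{JJMT} are derived from their construction. Recently Gishboliner and Li \cite{GL} proved the bound $n^{1+o(1)}$ for all acyclic patterns.

Geneson and Pettie \cite{GP} list the known sharp bounds of the form $n^{1+o(1)}$ for matrices. Each is either $n(\log n)^{O(1)}$ or $n2^{\Theta(\sqrt{\log n})}$. To our knowledge, no growth rate between these two has been established for edge-ordered graphs either.

\subsection{Outline of the paper and main results}
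In Section~\ref{sec:tree} we define, for each $k\ge3$, an edge-ordered tree $T_k$ of order chromatic number two, with $2k+14$ vertices and four leaves. Our main result determines its Tur\'an number up to a power of $\log\log n$ in the exponent.

\begin{theorem}\label{main}
For every $k\ge3$ there are $c,C>0$ such that for all large $n$
$$n\,2^{c(\log n)^{1/k}}\le\lex(n,T_k)\le n\,2^{C(\log n)^{1/k}(\log\log n)^{1-1/k}}.$$
In particular, $\lex(n,T_k)=n2^{(\log n)^{1/k+o(1)}}$.
\end{theorem}

So $n2^{\Theta(\sqrt{\log n})}$ is the first member of an infinite descending hierarchy of superpolylogarithmic growth rates. Moreover, there is no $\varepsilon>0$ for which the bound $n2^{(\log n)^{\varepsilon}}$ on the Tur\'an number of a tree implies the bound $n(\log n)^{O(1)}$.

In Section~\ref{sec:lower} we prove the lower bound. In the matrices of Pettie and Tardos \cite{PT}, the vertices on one side have a step size, which governs the distances between their neighbors. We let the step sizes themselves be governed by step sizes on the other side, and so on.

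In Section~\ref{sec:upper} we prove the upper bound. From an arbitrary graph avoiding $T_k$ we extract successive step sizes, and show that each must be strictly increasing around the vertices. The search for a good scale is in the spirit of the density increment arguments of \cite{KTTW,KT}, though we use no result of those papers.

In Section~\ref{sec:conc} we transfer Theorem~\ref{main} to forbidden submatrices and pose some open problems.

\section{The trees}\label{sec:tree}

Fix $k\ge3$, and put $s=2k+14$ and $K=100s$ for the rest of the paper.

\begin{defn}
The \emph{spine} of $T_k$ is the path $u_1u_2\dots u_{k-1}zv_{k-1}\dots v_2v_1$. We also write $u_k=v_k=z$. The \emph{body} of $T_k$ is obtained from the spine by attaching the paths
$$v_3\,p\,w\qquad\text{and}\qquad u_2\,x_1\,x_2\,x_3\,x_4\,x_5.$$
The tree $T_k$ is obtained from the body by attaching the edges $wr_1$, $x_5r_2$, $v_1r_3$ and the path
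$$u_1\,y_2\,y_3\,y_4\,y_5\,r_0.$$
The \emph{rows} of $T_k$ are $p,r_0,r_1,r_2,r_3$ and the vertices $u_i,v_i,x_i,y_i$ with $i$ even. The other vertices are \emph{columns}. Every edge joins a row to a column.

The edges are listed row by row. The order of the rows is
\begin{equation}\label{roworder}
x_4<\ \cdots<u_4<v_4<u_2<v_2\ <p<x_2<r_0<r_1<r_2<r_3<y_2<y_4,
\end{equation}
where the rows of the spine come in decreasing order of their indices, with $u_i$ before $v_i$. Within a row, the edges come in the following order of their other ends.
\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
row & neighbors & row & neighbors\\ \hline
$u_2$ & $u_3,\ u_1,\ x_1$ & $x_2$ & $x_3,\ x_1$\\
$u_i$ \ ($2<i<k$) & $u_{i+1},\ u_{i-1}$ & $x_4$ & $x_5,\ x_3$\\
$v_i$ \ ($2\le i<k$) & $v_{i+1},\ v_{i-1}$ & $y_2$ & $u_1,\ y_3$\\
$z$ \ (if $k$ is even) & $u_{k-1},\ v_{k-1}$ & $y_4$ & $y_5,\ y_3$\\
$p$ & $v_3,\ w$ & & \\ \hline
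\end{tabular}
\end{center}
\end{defn}

The tree has $s$ vertices and all its rows are close. Its three parts have separate tasks. The part outside the body is modelled on the pattern $S_0$ of \cite{PT}, and it forces the step sizes of $w,x_5,v_1,u_1$ to increase in this order. The two paths attached to the spine turn this into a comparison between the next step sizes of two rows of the spine. That comparison is then handed down the spine, and the length of the spine decides how many layers are needed to make it fail.

\section{The lower bound}\label{sec:lower}

\subsection{The construction}
Let $b$ be a large integer. Take a bipartite graph $\Gamma$ of girth larger than $s$, with both classes indexed by $\{0,\dots,2^b-1\}$ and with $2^{b+\Omega(b)}$ edges. Such a graph is obtained from a random graph by deleting an edge from every short cycle. We call the two classes rows and columns. By \emph{side $i$} we mean the rows if $i$ is even and the columns if $i$ is odd.

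Put $M_{k-1}=K2^b$, and for $i=k-2,\dots,0$ put
$$B_i=KM_{i+1},\qquad M_i=KB_i^{b+2}.$$
A vertex $x$ of our graph $H$ consists of a vertex of $\Gamma$ and of coordinates $a_0(x),\dots,a_{k-2}(x)$, where $a_i(x)$ is a multiple of $2^b$ in the interval $[M_i,(1+1/K)M_i)$. It is a row or a column according to its vertex in $\Gamma$. The index of that vertex is the \emph{code} $\gamma(x)=\sum_{\ell=1}^b\gamma_\ell(x)2^{\ell-1}$, written here in binary. Let $a_{k-1}(x)=M_{k-1}$, and for $x$ on side $i$ define
$$f_i(x)=a_i(x)+\gamma(x)\qquad(0\le i\le k-1).$$
Thus $M_i\le f_i(x)<(1+1/K)M_i$.

A row and a column are adjacent in $H$ if their vertices in $\Gamma$ are adjacent and, for every $0\le i\le k-2$,
\begin{equation}\label{edge}
a_i(x)=a_i(c)+f_{i+1}(c)\sum_{\ell=1}^b\gamma_\ell(x)B_i^{\ell},
\end{equation}
where $x$ denotes the one on side $i$ and $c$ denotes the other. Order the rows by $f_0$, breaking ties arbitrarily. List the edges row by row, and within a row by the code of the column.

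Given one end of an edge and the code of the other end, we can solve \eqref{edge} for $i=k-2,\dots,0$ in turn, and the solution is unique. So the neighbors of a vertex have distinct codes. The last term of \eqref{edge} is a multiple of $2^b$ and is at most $B_i^{b+1}$, while $a_i$ ranges over an interval of length $B_i^{b+2}$. Hence for at least half of the coordinate vectors, the solution is a vertex of $H$ for every edge of $\Gamma$. This shows that $H$ has average degree $2^{\Omega(b)}$.

Since $\log M_i=O(b^{k-i})$, the graph $H$ has $2^{O(b^k)}$ vertices. Given $n$, choose $b=\Theta((\log n)^{1/k})$ so that $H$ has at most $n$ vertices, and take as many disjoint copies of $H$ as possible. The lower bound in Theorem~\ref{main} now follows from the next statement.

\begin{proposition}\label{avoid}
$H$ avoids $T_k$.
\end{proposition}

\subsection{Jumps}
Let $F$ be a subtree of $H$ with at most $s$ vertices. Its projection to $\Gamma$ is locally injective, so by the girth condition it is injective. Therefore $f_i$ takes distinct values on the vertices of $F$ on side $i$, as they are distinct modulo $2^b$.

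Let $0\le i\le k-2$ and assume that $F$ has at least two vertices on side $i$. Let $\ell$ be the largest position in which their codes do not all agree. Call such a vertex $x$ \emph{lower} if $\gamma_\ell(x)=0$ and \emph{upper} if $\gamma_\ell(x)=1$. Both kinds occur. A \emph{jump} of a path in $F$ is an inner vertex on side $i+1$ whose neighbors on the path are of different kinds.

\begin{lemma}\label{jump}
Let $x,x',y$ be vertices of $F$ on side $i$.
\begin{itemize}
\item[\textbf{(i)}] If $x$ is lower and $y$ is upper, then $f_i(x)<f_i(y)$.
\item[\textbf{(ii)}] Suppose $x$ and $y$ are upper and the path from $x$ to $y$ has exactly two jumps, first $c$ and then $c'$. Then $f_i(x)<f_i(y)$ if and only if $f_{i+1}(c)<f_{i+1}(c')$.
\item[\textbf{(iii)}] Suppose the path from $x$ to $x'$ has no jump and $f_i(y)$ is between $f_i(x)$ and $f_i(x')$. Then the path from $x$ to $y$ does not have exactly two jumps.
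\end{itemize}
\end{lemma}

\begin{proof}
Summing \eqref{edge} along the path from $x$ to $y$ gives
$$f_i(y)-f_i(x)=B_i^\ell\Big(\sum_c\pm f_{i+1}(c)+\vartheta\Big),\qquad
|\vartheta|\le\frac{4sM_{i+1}+2^b}{B_i}<\frac14.$$
Here $c$ runs over the jumps, and the sign is positive when we pass from a lower vertex to an upper one. The signs alternate. In (i) there is one more positive term than negative, so the sum is at least $M_{i+1}(1-s/K)>1$. With exactly two jumps the sum is a non-zero integer, and with no jump it is zero. This gives (ii) and (iii).
\end{proof}

Write $x\to y$ if $x$ and $y$ have a common neighbor $c$ and the edge $xc$ precedes the edge $yc$. Applying (i) to the path $xcy$, we see that $f_i$ orders the neighbors of a vertex by their codes. For $i=k-1$ this holds by definition. The edge-order does the same, so
$$x\to y\quad\text{implies}\quad f_i(x)<f_i(y)\ \text{ for every $i$ such that $x,y$ are on side $i$.}$$
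In particular, an arrow within $F$ never leads from an upper vertex to a lower one.

\subsection{Proof of Proposition~\ref{avoid}}
Suppose $H$ contains a copy of $T_k$, and identify $T_k$ with this copy. The rows of $H$ are close and $v_1$ is not, so rows correspond to rows. Hence $f_0$ increases strictly along \eqref{roworder}. On the spine we have the arrows
$$u_{j+2}\to u_j,\qquad v_{j+2}\to v_j\quad(1\le j\le k-2),\qquad u_{k-1}\to v_{k-1}.$$
So on each side, the arrows of the spine point away from a single vertex, which is $z$ or $u_{k-1}$.

\begin{claim}\label{cl1}
Let $2\le i\le k-1$, and let $u_\alpha\ne v_\beta$ be on side $i$ with $\alpha,\beta\ge i$. Then $f_i$ and $f_{i-2}$ order $u_\alpha$ and $v_\beta$ in the same way.
\end{claim}

\begin{proof}
We use downward induction on $i$. If $i=k-1$ or if one of the vertices is $z$, then they are joined by a sequence of arrows and we are done. Otherwise let $F$ be the path between them. The kinds of its vertices are the same for $i$ and for $i-2$, and by the arrows at least one end is upper. If only one end is upper, use Lemma~\ref{jump}(i). If both are, there are exactly two jumps, $u_{\alpha'}$ and $v_{\beta'}$, with $\alpha'>\alpha$ and $\beta'>\beta$. By induction $f_{i+1}$ and $f_{i-1}$ order the jumps in the same way, and Lemma~\ref{jump}(ii) finishes the proof.
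\end{proof}

\begin{claim}\label{cl2}
$f_1(w)<f_1(x_5)<f_1(v_1)<f_1(u_1)$.
\end{claim}

\begin{proof}
Use Lemma~\ref{jump} with $F=T_k$ and $i=0$. The lower rows form an initial segment of \eqref{roworder}, so $x_4$ is lower and $y_4$ is upper.

Suppose $r_0$ is upper. Then there is no jump between $y_2$ and $r_0$. By (iii), neither the path from $y_2$ to $r_3$ nor the path from $y_2$ to $r_2$ has exactly two jumps. The rows on the first path decrease and then increase, so all of them must be upper. In particular $u_2$ is upper, and so is $x_2$. But then the second path has exactly the two jumps $x_3$ and $x_5$, a contradiction.

So $r_0$ and all rows of the body are lower, and the path from $p$ to $r_0$ has exactly two jumps. If $r_1$ were lower, there would be no jump between $p$ and $r_1$, contrary to (iii). Thus $r_1,r_2,r_3,y_2$ are upper. The claim follows by applying (ii) to pairs of them.
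\end{proof}

Now use Lemma~\ref{jump} with $F$ the body and $i=1$. Besides the arrows of the spine we have $v_3\to w$, $u_1\to x_1$, $u_3\to x_1$ and $x_5\to x_3\to x_1$. Let $o$ be the column from which the arrows of the spine point away. By Claim~\ref{cl2}, the minimum of $f_1$ on $F$ is at $o$ and the maximum is at $x_1$. So $o$ is lower and $x_1$ is upper.

If $x_5$ is upper, then so are $x_3$ and $v_1$. In that case there is no jump between $x_1$ and $x_5$, while there are exactly two between $x_1$ and $v_1$, contrary to (iii). So $x_5$ is lower, and therefore $w$ and $v_3$ are lower too. The path from $w$ to $x_5$ now has exactly two jumps. If $v_1$ were lower, there would be no jump between $w$ and $v_1$, again contrary to (iii). Thus $v_1$ and $u_1$ are upper.

The spine therefore has exactly two jumps, namely $v_2$ and a row $u_\alpha$. By Claim~\ref{cl2} and (ii) we have $f_2(v_2)<f_2(u_\alpha)$. On the other hand $f_0(u_\alpha)<f_0(v_2)$ by \eqref{roworder}. This contradicts Claim~\ref{cl1}. \qed

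\section{The upper bound}\label{sec:upper}

Suppose the upper bound in Theorem~\ref{main} fails. Then for infinitely many $n$ there is an $n$-vertex edge-ordered graph $G$ with at least $n2^\lambda$ edges that avoids $T_k$, where
\begin{equation}\label{lambda}
\frac{\lambda^k}{\log n\,(\log\log n)^{k-1}}\to\infty.
\end{equation}
Asymptotic notation refers to this sequence. We will perform only a bounded number of operations, so all implied constants depend on $k$ alone.

\subsection{Systems and moves}
A partition of a non-empty edge set $E$ is \emph{dense} if it has at most $2^{-\Omega(\lambda)}|E|$ classes. A subset of $E$ is \emph{substantial} if it has at least $|E|/(\log n)^{O(1)}$ elements. Since $\log\log n=o(\lambda)$, the restriction of a dense partition to a substantial subset is dense. We make such restrictions without changing notation. Every class is ordered by the edge-order.

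\begin{lemma}\label{start}
$G$ has a bipartite subgraph of girth larger than $s$ whose edge set $E$ carries a non-decreasing function $t:E\to\{0,\dots,n^2\}$ and two dense partitions, into \emph{rows} and into \emph{columns}, with the following properties. The edges of a row have a common end on the first side, and those of a column have a common end on the second side. The function $t$ is constant on rows and strictly increasing on columns.
\end{lemma}

\begin{proof}
Take a bipartite subgraph of minimum degree $2^{\Omega(\lambda)}$, with $m$ edges, say. Grouping the vertices by degree, we find sets $V_1,V_2$ on different sides that span $m'\ge m/(\log n)^{O(1)}$ edges, such that the degrees in $V_i$ lie in $(\Delta_i/2,\Delta_i]$. Assume $\Delta_1\le\Delta_2$.

Keep each vertex of $V_1$ with probability $\Delta_1/\Delta_2$, and then each edge with probability $\rho=\Delta_1^{-1+1/s}$. In expectation, at most $4m/\Delta_2$ vertices and exactly $\bar m=m'\rho\Delta_1/\Delta_2$ edges remain. For $2j\le s$, the expected number of cycles of length $2j$ is at most
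$$m'(\Delta_1\Delta_2)^{j-1}(\Delta_1/\Delta_2)^j\rho^{2j}\le\bar m\,\Delta_1^{-1/s}=o(\bar m).$$
So there is a subgraph of girth larger than $s$ and minimum degree at least $D^2$, for an integer $D=2^{\Omega(\lambda)}$.

Number the edges of this subgraph $1,\dots,N$ in increasing order. A \emph{$j$-piece} is a maximal set of edges $e$ at a vertex with the same value of $\lfloor e/2^j\rfloor$. Let $j_1(e)$ be the least $j$ for which the $j$-piece of $e$ at its end on the first side has more than $D$ edges. Define $j_2(e)$ similarly for the second side. Exchanging the sides if necessary, we find $j\ge0$ and a substantial set $E$ on which $j+1=j_1(e)\le j_2(e)$. Put $t(e)=\lfloor e/2^j\rfloor$.

Let the rows be the $j$-pieces on the first side, restricted to $E$. Each lies in a $(j+1)$-piece with more than $D$ edges, so there are at most $2N/D$ rows. At a vertex on the second side, $t$ takes each value on at most $D$ edges of $E$. So we can split these edges into at most $D$ columns on which $t$ is injective. This gives at most $N/D$ columns.
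\end{proof}

Denote this structure by $\cG_0$, and call $t(e)$ the \emph{time} of $e$. A \emph{system} is a subset of $E$ with two dense partitions, also called rows and columns, that refine those of $\cG_0$. A \emph{move} along a partition replaces an edge by another edge of the same class. It is \emph{forward} if the new edge is later, and \emph{backward} otherwise.

To find $T_k$ in $G$, it is enough to map its edges to $E$ so that the following hold: the edges at a row of $T_k$ go to one row of $\cG_0$ in the correct order, the edges at a column of $T_k$ go to one column of $\cG_0$, and time increases strictly along \eqref{roworder}. Indeed, such a map preserves the edge-order and is locally injective, so the girth condition makes it an embedding.

\begin{lemma}\label{moves}
Consider a bounded number of dense partitions of an edge set. Starting at any edge, except for an $o(1)$ fraction of them, we can perform $s$ moves, each from any edge reached earlier, along any of the partitions and in either direction.
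\end{lemma}

\begin{proof}
In each of $s$ rounds, delete the first and the last remaining edge of every class of every partition. Only an $o(1)$ fraction of the edges is deleted. From an edge that survives $j$ rounds, every kind of move can be made to an edge that survives $j-1$ rounds.
\end{proof}

\begin{lemma}\label{mono}
Given a dense partition and a real function $\varphi$, we can pass to a substantial subset and a dense refinement such that $\varphi$ is constant on every class, or strictly increasing on every class, or strictly decreasing on every class.
\end{lemma}

\begin{proof}
By the Erd\H os--Szekeres theorem \cite{ES}, a sequence of length $N$ has a constant or strictly monotone subsequence of length at least $N^{1/3}$. So it splits into $O(N^{2/3})$ such subsequences. By concavity, splitting every class in this way gives a dense partition. Keep the kind of class that covers the most edges.
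\end{proof}

\subsection{Cells and scales}
The \emph{variation} of a function on a set is its maximum minus its minimum. A function $\varphi$ has \emph{spread at most $2^L$} on a partition if there is $\delta>0$ such that every move changes $\varphi$ by at least $\delta$ and at most $\delta2^L$ in absolute value.

\begin{lemma}\label{cells}
Let $\cP$ be a dense partition of an edge set $E$, and let $q\ge1$ be a constant. Let $\Phi$ be a set of boundedly many functions $E\to\{0,\dots,n^2\}$, each strictly monotone on every class. There is a constant $\varepsilon>0$ such that the following holds for every integer $2\le\mu\le2^{\varepsilon\lambda}$.

A substantial subset of $E$ can be partitioned into \emph{blocks}, also called \emph{$0$-cells}, each inside a class of $\cP$. For $j<q$, every $j$-cell is divided into $\mu$ consecutive \emph{$(j+1)$-cells}, and all $q$-cells have the same size $2^{\Omega(\lambda)}$. For each $\varphi\in\Phi$ there are numbers $\eta_0(\varphi),\dots,\eta_q(\varphi)\ge1$ such that
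\begin{itemize}
\item[\textbf{(i)}] the variation of $\varphi$ on a $j$-cell is at most $\eta_j(\varphi)$;
\item[\textbf{(ii)}] values of $\varphi$ on different $j$-cells of a block differ by at least $K\eta_j(\varphi)$, and in particular $\eta_{j-1}(\varphi)\ge K\eta_j(\varphi)$.
\end{itemize}
If $\mu=2$ and a specified $\varphi_0\in\Phi$ has spread at most $2^L$, we can also require
\begin{itemize}
\item[\textbf{(iii)}] $\log\big(\eta_0(\varphi_0)/\eta_q(\varphi_0)\big)=O(1+L\log\log n/\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=|\Phi|(q+1)+1$ and $R=\mu\lceil\log n\rceil^{A+1}$. Let the average size of a class be at least $2^{c\lambda}$, and put $\tau=\lfloor c\lambda/(4\log R)\rfloor$. If $\varepsilon$ is small, then $\tau\ge q$. Cut the classes into intervals of $R^{2\tau}$ edges, discarding the $o(|E|)$ edges left over. Divide each interval into $R$ equal subintervals, its \emph{children}, and continue in this way. An interval of $R^i$ edges has \emph{height} $i$. For $i\ge1$, its \emph{type} is the vector of the numbers $\lceil\log\operatorname{var}\varphi\rceil$, $\varphi\in\Phi$, where $\operatorname{var}$ is the variation on the interval.

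Follow the intervals containing a given edge from height $2\tau$ down to height $\tau$. In the situation of (iii), the $\varphi_0$-coordinate of the type never increases, and it drops by at most $L+1$ in total. By averaging, there is $\tau\le i\le2\tau-q$ such that, for at least half of the remaining edges, the drop between heights $i+q$ and $i$ is $O((L+1)/\tau)$. Keep only these edges. If (iii) is not required, take $i=\tau$.

Each coordinate of a type has $O(\log n)$ possible values. So there are intervals of height $i$, covering at least $|E|/(\log n)^A$ edges, that share a type and whose ancestors share a type at each of the heights $i+1,\dots,i+q$. \emph{Mark} these intervals. Let $\log\eta_j(\varphi)$ be the $\varphi$-coordinate of the common type at height $i+q-j$. Then (iii) holds, as $\tau=\Theta(\lambda/\log\log n)$ for $\mu=2$.

For the heights $i+1,\dots,i+q$ in turn, mark an interval if it has at least $(2K+1)\mu$ marked children. At each height at most $(2K+1)\mu|E|/R=o(|E|/(\log n)^A)$ edges are lost. So the marked intervals of height $i+q$ cover a substantial set. In each of them select $\mu$ marked children, with at least $2K$ marked children between any two selected ones. Repeat this in the selected children, down to height $i$. We keep a $(\mu/R)^q=(\log n)^{-O(1)}$ fraction of each top interval, and the selected intervals define the cells.

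Property (i) is clear. A marked interval of height $i+q-j$ has variation more than $\eta_j(\varphi)/2$, which gives (ii) by monotonicity.
\end{proof}

\begin{corollary}\label{scales}
Under the assumptions of Lemma~\ref{cells}, a substantial subset has dense partitions $\cP_1,\dots,\cP_q$ refining $\cP$ such that a move along $\cP_j$ changes each $\varphi\in\Phi$ by at least $K\eta_j(\varphi)$ and at most $\eta_{j-1}(\varphi)$ in absolute value.
\end{corollary}

\begin{proof}
Take $\mu=\lfloor2^{\varepsilon\lambda}\rfloor$. Within its block, an edge is specified by $q$ digits, which name its cells, and by its position in its $q$-cell. A class of $\cP_j$ consists of the edges of a block that agree in all these data except the $j$th digit.
\end{proof}

We call these partitions \emph{scales}, $\cP_1$ being the largest. If among at most $s$ moves exactly one uses the largest scale present, then the others together change $\varphi$ by at most one percent of what that move does.

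\subsection{The basic step}\label{sec:step}
The input of a step is a system $\cG$, in which either the rows or the columns are declared \emph{active}, and a bounded set $\Phi$ of functions with values in $\{0,\dots,n^2\}$. These functions are strictly increasing on the active classes and constant on the other classes. One function $g\in\Phi$ is called \emph{principal}. If the columns are active, then $g=t$.

If the rows are active, we first apply Corollary~\ref{scales} to the columns and the function $t$, obtaining three scales $\cC_1,\cC_2,\cC_3$. Let $\theta$ be the resulting number $\eta_2(t)$. A move along $\cC_3$ changes time by at most $\theta$, and a move along $\cC_2$ changes it by at least $K\theta$.

In both cases we next apply Lemma~\ref{cells} to the active classes, with $\mu=2$ and $q=k+2$. Write $\eta_j$ for $\eta_j(g)$. Denote the four $2$-cells of a block $B$, in increasing order, by
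$$S(B),\quad S'(B),\quad Q(B),\quad P(B).$$
Let $\psi(B)$ be the minimum of $g$ on $B$. Keeping an $\Omega(1/\log n)$ fraction of the blocks, we may assume that for some number $J$ all blocks satisfy
\begin{equation}\label{J}
J\le\min_{Q(B)}g-\psi(B)\le1.1J.
\end{equation}
Note that $1.1J\ge K\eta_1$.

\begin{defn}
A \emph{return} of the block $B$ is a sequence of four moves in $\cG$ that starts in $P(B)$, ends at an edge $e$ with
\begin{equation}\label{ret}
\psi(B)+K\eta_2/2\le g(e)\le\psi(B)+J/2,
\end{equation}
and has the following form.
\begin{itemize}
\item If the columns are active: forward along a row, forward along a column, backward along a row, backward along a column.
\item If the rows are active: forward along a column, backward along a row, backward along a column, backward along a row. In addition, the first move increases time by at least $K\theta$, and the four moves together decrease it by at least $K\theta$.
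\end{itemize}
\end{defn}

The two kinds of returns will supply the paths $u_1y_2y_3y_4y_5r_0$ and $u_2x_1\dots x_5$.

\begin{lemma}\label{returns}
At least a third of the blocks have a return.
\end{lemma}

\begin{proof}
We begin with an estimate. Suppose
\begin{equation}\label{goal}
f\in P(B),\qquad f'\in P(B'),\qquad g(f')\le g(f)+\eta_2,\qquad\psi(B')\ge\psi(B).
\end{equation}
By \eqref{J} we have $\psi(B')\le g(f')-J\le\psi(B)+0.1J+2\eta_1$. Hence every $e\in S'(B')$ satisfies
$$\psi(B)+K\eta_2\le g(e)\le\psi(B)+0.1J+3\eta_1.$$
So \eqref{ret} holds for $e$, and it still holds if $g(e)$ is lowered by at most $\eta_2$.

Suppose the lemma is false. Let $U$ be the union of the cells $P(B)$ of the blocks without a return. It is substantial, and these cells form a dense partition of it. We regard $\psi$ as a function on $U$ that is constant on the cells.

\emph{Case 1: the columns are active.} Apply Lemma~\ref{mono} to $\psi$ on the rows of $U$. If $\psi$ is strictly monotone, take two scales for it by Corollary~\ref{scales}. By Lemma~\ref{moves} we can move, within $U$, forward along a row, forward within a cell, and backward along a row. If $\psi$ is not constant, we use the larger scale for the row move that increases $\psi$, and the smaller scale for the other. The first edge $f$ and the last edge $f'$ satisfy \eqref{goal}. A further move to $S'(B')$ completes a return, a contradiction.

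\emph{Case 2: the rows are active.} Apply Lemma~\ref{moves} to the union of the cells $S'(B)$. For all but an $o(1)$ fraction of the blocks, $S'(B)$ contains an edge from which we can move backward along $\cC_1$ and then backward within a cell. Call such an edge \emph{special}, and remove from $U$ the cells of the blocks with no special edge. Apply Lemma~\ref{mono} to $\psi$ on the partition $\cC_2$ of $U$.

If $\psi$ is constant or increasing, make one forward move along the refined partition, from $f$ to $f'$. Then \eqref{goal} holds. Move backward to a special edge of $S'(B')$ and make the two moves available there. This is a return. The conditions on time hold since the column moves are along $\cC_2$ and $\cC_1$, in this order.

If $\psi$ is decreasing, take two scales for the functions $t$ and $\psi$ within the refined partition. Move forward on the smaller scale, backward within a cell, and backward on the larger scale. The first and last edges satisfy \eqref{goal}, and the conditions on time hold. A further move to $S'(B')$ completes a return. In both situations we have a contradiction.
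\end{proof}

The output of the step is the following system $\cG'$. Its active classes are the cells $S(B)$ of the blocks that have a return. Its other classes are the restrictions of the rows of $\cG$ if the columns are active, and of the classes of $\cC_3$ if the rows are active.

In the latter case, Lemma~\ref{moves} shows that almost every edge of $\cG'$ admits a forward column move in $\cG'$ followed by a forward row move in $\cG'$. We call these two moves a \emph{pendant} of the edge. We record a pendant for each edge that has one, and delete the other edges from $\cG'$.

For an edge $e$ of $\cG'$ in the block $B$, let $\pi(e)$ be the first edge of $Q(B)$. For $3\le j\le k+2$, let $\pi^j(e)\in Q(B)$ be an edge in the same $(j-1)$-cell as $\pi(e)$ but in a different $j$-cell. These are edges of $\cG$ in the active class of $e$, and they are later than $e$. For all $\varphi\in\Phi$,
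\begin{equation}\label{opt}
K\eta_j(\varphi)\le\varphi(\pi^j(e))-\varphi(\pi(e))\le\eta_{j-1}(\varphi).
\end{equation}

\subsection{Iterating the step}
We construct nested systems $\cG_0,\cG_1,\dots$. Step $i$ produces $\cG_i$ from $\cG_{i-1}$. The columns are active in it if $i$ is odd, and the rows are active if $i$ is even. Denote the maps of step $i$ by $\pi_i$ and $\pi_i^j$. For odd $m\le i+1$, define a function on $\cG_i$ by
$$g_{i,m}(e)=t(\pi_m\pi_{m+1}\cdots\pi_i(e)),$$
which means $t(e)$ when $m=i+1$. These functions are constant on the classes of $\cG_i$ that are not active in step $i+1$. We try to maintain the following property.

\begin{itemize}
\item[$(*_i)$] Every $g_{i,m}$ is strictly increasing on the classes of $\cG_i$ that are active in step $i+1$. On these classes $g_{i,1}$ has spread at most $2^{L_i}$, where
$$L_i=O\big(1+(\log\log n/\lambda)^i\log n\big).$$
\end{itemize}

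Property $(*_0)$ holds. Assume $(*_{i-1})$ for some $1\le i\le k-1$. Perform the basic step on $\cG_{i-1}$ with the functions $g_{i-1,m}$, where $m\le i$ is odd. The one with the largest $m$ is principal. In Lemma~\ref{cells}(iii) we take $\varphi_0=g_{i-1,1}$. For odd $m\le i$ put
$$\nu(m)=i-m+4,\qquad\xi_m=\eta_{\nu(m)}(g_{i-1,m}).$$
Keep a substantial set of edges on which each $\lfloor g_{i,m}/\xi_m\rfloor$ is constant modulo $3$. Then apply Lemma~\ref{mono} to each of these integer parts, on the classes that will be active in step $i+1$. The result is $\cG_i$. On those classes, each $g_{i,m}$ with $m\le i$ is of one of three kinds:
\begin{itemize}
\item \emph{rising}: every forward move increases it by more than $2\xi_m$;
\item \emph{falling}: every forward move decreases it by more than $2\xi_m$;
\item \emph{flat}: every move changes it by less than $\xi_m$.
\end{itemize}

Suppose all of them are rising. On the classes in question $g_{i-1,1}$ is constant, and $0\le g_{i,1}-g_{i-1,1}\le\eta_0(g_{i-1,1})$. So the spread of $g_{i,1}$ is at most $\eta_0(g_{i-1,1})/\xi_1$, and $(*_i)$ follows from Lemma~\ref{cells}(iii).

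However, $(*_{k-1})$ cannot hold. By \eqref{lambda} we have $L_{k-1}=o(\lambda)$, so all classes on one side would have size at most $2^{L_{k-1}}+1=2^{o(\lambda)}$, and this partition would not be dense. Therefore the process stops at some step $i\le k-1$, where some $g_{i,m}$ is flat or falling. Fix this $i$ and the \emph{largest} such $m$, and put
$$d=i-m+1,\qquad h=g_{m,m}.$$
Then $1\le d\le k-1$. It remains to find $T_k$ in $G$.

\subsection{Finding the tree}
We will map the body into $\cG_m$, so that the edges at each of its vertices lie in one class of $\cG_m$. For a column $c$ of the body, let $B(c)$ be the block of step $m$ containing its edges, and let $h(c)$ be the value of $h$ on them. Thus $h(c)$ is the time of the first edge of $Q(B(c))$.

\begin{lemma}\label{finish}
Suppose the body is mapped into $\cG_m$ with the correct order. Suppose there are edges $e_1\in Q(B(w))$, $e_2\in Q(B(x_5))$ and $e_3\in Q(B(v_1))$ with
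$$t(e_1)<t(e_2)<t(e_3)<t(f)\qquad\text{for all }f\in P(B(u_1)).$$
Then $G$ contains $T_k$. In particular, this is the case if $h(w)<h(x_5)<h(v_1)<h(u_1)$.
\end{lemma}

\begin{proof}
We use the parameters of step $m$, and write $\psi=\psi(B(u_1))$. Time varies by at most $\eta_2$ on each cell $S(B)$. So the times of all rows of the body, and also $\psi(B(w))$, are within $s\eta_2$ of $\psi$. Map $wr_1,x_5r_2,v_1r_3$ to $e_1,e_2,e_3$, and map the path $u_1y_2y_3y_4y_5r_0$ to the five edges of a return of $B(u_1)$. By \eqref{J} and \eqref{ret},
$$\psi+s\eta_2<t(r_0)\le\psi+J/2<\psi+J-s\eta_2\le t(e_1).$$
The remaining order relations follow from the assumption and the form of the return.
\end{proof}

To map a subtree of the body by Lemma~\ref{moves}, we prescribe a move between every two consecutive edges at each vertex. It is forward from the earlier edge to the later one. For the spine we use the following \emph{standard rule}: among the vertices on one side, a smaller index gets a larger scale, and $v_j$ gets a larger scale than $u_j$. If the column scales are scales for $t$, this rule puts the rows of the spine in the order \eqref{roworder}. Indeed, on the path from a row to the next one in that order, the largest column move is forward.

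\medskip
\emph{Case 1: $d=1$.} Now $m=i$, and $h$ is flat or falling on the rows of $\cG_m$. Take $s$ scales for $t$ on the columns. If $h$ is falling, also take $s$ scales for $h$ on the rows. Map the body by Lemma~\ref{moves}. For the column moves, use the standard rule on the spine. Use successively larger scales for the move from $v_3v_2$ to $v_3p$, the move at $x_1$, and the move at $x_3$. This puts all rows of the body in the correct order.

Suppose $h$ is falling. Use the largest row scale at $p$, the second largest for the move from $u_2u_1$ to $u_2x_1$, the third largest at $v_2$, and smaller ones elsewhere. Then $h(w)<h(x_5)<h(v_1)<h(u_1)$, and Lemma~\ref{finish} applies.

Suppose $h$ is flat. As $\nu(m)=4$, the values of $h$ on the columns of the body are within $s\eta_4$ of each other. Obtain $e_1,e_2,e_3$ by applying $\pi_m$, $\pi_m^4$ and $\pi_m^3$ to the edges of the body at $w$, $x_5$ and $v_1$, respectively. By \eqref{opt} and Lemma~\ref{cells}(ii),
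\begin{gather*}
t(e_1)=h(w),\qquad t(e_2)-h(x_5)\in[K\eta_4,\eta_3],\\
t(e_3)-h(v_1)\in[K\eta_3,\eta_2],\qquad t(f)-h(u_1)\ge K\eta_2
\end{gather*}
for all $f\in P(B(u_1))$. So Lemma~\ref{finish} applies again.

\medskip
\emph{Case 2: $d\ge2$.} We map the middle of the spine first, then its two ends, and finally the rest of the body.

\emph{The middle of the spine.} As $m$ is odd, $u_d$ and $v_d$ are on the side that is active in step $i$. Take $s$ scales on each side of $\cG_i$. On the columns they should be scales for $t$. On the side of $u_{d+1}$ they should also be scales for all the functions $g_{i,m'}$ with $m\le m'\le i$ that are not flat. Map the path from $u_d$ to $v_d$ into $\cG_i$ by the standard rule. Its rows are then in the correct order.

Let $e$ and $e'$ be the images of $u_{d+1}u_d$ and $v_{d+1}v_d$. On the way from $e$ to $e'$, the move at $v_{d+1}$ is forward and is the largest on its side. The function $g_{i,m}$ is flat or falling, and by the choice of $m$ the functions with larger second index are rising. Hence
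$$g_{i,m}(e')\le g_{i,m}(e)+s\xi_m,\qquad g_{i,m'}(e')>g_{i,m'}(e)+\xi_{m'}\quad(m<m'\le i).$$

\emph{The ends of the spine.} Map $u_du_{d-1}$ to $\bar e=\pi_i^{\nu(m)}(e)$, and map $v_dv_{d-1}$ to $\bar e'=\pi_i(e')$. Note that $\nu(m')<\nu(m)$ for $m'>m$. So \eqref{opt} gives
\begin{align}
g_{i-1,m}(\bar e)&\ge g_{i,m}(e)+K\xi_m>g_{i,m}(e')=g_{i-1,m}(\bar e'),\label{rev}\\
g_{i-1,m'}(\bar e)&\le g_{i,m'}(e)+\xi_{m'}<g_{i,m'}(e')=g_{i-1,m'}(\bar e')\qquad(m<m'\le i).\label{keep}
\end{align}
For $j=d-1,\dots,2$ in turn, obtain the image of $u_ju_{j-1}$ by applying $\pi_{m+j-1}$ to the image of $u_{j+1}u_j$. Do the same for the vertices $v_j$. All these moves are forward, so the order within the rows is correct.

By the definition of the functions $g_{i-1,m'}$, inequality \eqref{rev} says that
\begin{equation}\label{last}
h(v_1)<h(u_1).
\end{equation}
Similarly, \eqref{keep} with $m'=m+j$ says that $t(u_j)<t(v_j)$ for every even $j<d$.

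Now let $j$ be odd with $3\le j\le d$. The part of the spine from $u_{j+1}u_j$ to $v_{j+1}v_j$ is mapped by moves in $\cG_{m+j-1}$. In terms of the parameters of step $m+j-1$, time varies by at most $s\eta_2$ on this part, while the moves at $u_j$ and $v_j$ increase it by at least $J>s\eta_2$. So $u_{j-1}$ and $v_{j-1}$ are later than all rows of the spine with larger index. Thus the whole spine is in the correct order.

\emph{The rest of the body.} We use the parameters of step $m+1$, in which the rows are active and $h$ is the principal function. The part of the spine from $u_3u_2$ to $v_3v_2$ is mapped by moves in $\cG_{m+1}$. Let $B$ be the block containing the image of $u_3u_2$. Map the path $u_2x_1\dots x_5$ to the five edges of a return of $B$, and map $v_3pw$ to the pendant of the image of $v_3v_2$. All these edges and moves are in $\cG_m$.

The three edges at $u_2$ lie in $S(B)$, $Q(B)$ and $P(B)$, so they are in the correct order. The order within $p$, $x_2$ and $x_4$ is correct by the form of the pendant and of the return. The times of $p$ and of the rows of the spine are within $s\theta$ of $t(u_2)$, and $t(p)>t(v_2)$. Moreover, $t(x_4)\le t(u_2)-K\theta$ and $t(x_2)\ge t(u_2)+K\theta$. So the body is in the correct order.

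Finally, $h$ is constant on columns and varies by at most $\eta_2$ on each cell $S$ of step $m+1$. By \eqref{J} and \eqref{ret},
$$h(w)\le\psi(B)+s\eta_2<h(x_5)\le\psi(B)+J/2<\psi(B)+J-s\eta_2\le h(v_1).$$
Together with \eqref{last}, this lets us apply Lemma~\ref{finish}.

\medskip
In both cases $G$ contains $T_k$. This contradiction completes the proof of Theorem~\ref{main}. \qed

\section{Concluding remarks}\label{sec:conc}

\subsection{An application: forbidden submatrices}
A $0$--$1$ matrix \emph{contains} a pattern if the pattern can be obtained from it by deleting rows and columns and changing ones to zeros. For a family $\cM$ of patterns, let $\mathrm{Ex}(n,\cM)$ be the largest number of ones in an $n\times n$ matrix that contains no member of $\cM$.

\begin{corollary}
For every $k\ge3$ there is a finite family $\cM_k$ of connected acyclic patterns with $\mathrm{Ex}(n,\cM_k)=n2^{(\log n)^{1/k+o(1)}}$.
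\end{corollary}

\begin{proof}
Let $\cM_k$ consist of the bipartite adjacency matrices of $T_k$ in which the rows are ordered as in \eqref{roworder}, and the columns are in any order that agrees with the order within each row. View a matrix as a bipartite graph whose edges are listed row by row, from left to right. Its rows are close, so a copy of $T_k$ must send rows to rows. Hence this graph contains $T_k$ exactly if the matrix contains a member of $\cM_k$. This gives $\mathrm{Ex}(n,\cM_k)\le\lex(2n,T_k)$.

The graph $H$ of Section~\ref{sec:lower} arises in this way from a square matrix, by ordering its columns according to their codes. Placing copies of this matrix along the diagonal gives the lower bound.
\end{proof}

\subsection{Open problems}
Theorem~\ref{main} does not classify the Tur\'an numbers of all edge-ordered trees, and its two bounds differ by a power of $\log\log n$ in the exponent. We end with three questions.

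\begin{itemize}
\item Is the list of exponents now complete? That is, does every edge-ordered tree of order chromatic number two have Tur\'an number $n(\log n)^{O(1)}$ or $n2^{(\log n)^{1/k+o(1)}}$ for an integer $k\ge2$?

\item Is $\lex(n,T_k)=n2^{\Theta((\log n)^{1/k})}$? The loss in our upper bound comes only from the polylogarithmic branching in the proof of Lemma~\ref{cells}.

\item Our trees have four leaves. Do the same growth rates occur for edge-ordered paths?
\end{itemize}

\end{document}
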